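\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\def\p{\partial}
\def\a{\alpha}
\def\e{\epsilon}
\def\cs{\mathbf c_{\rm CS}}
\def\hy{\mathbf c_{\rm HY}}

\begin{document}

\title[Center of mass and first moments]{A note on center of mass and first moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the existence of the Huisken-Yau center of mass of an asymptotically flat $n$-manifold, for all $n\ge3$ and all decay rates $\tau>(n-2)/2$, with no parity assumption. It is the first moment condition of Chan-Tam with a nonlocal term added to the scalar curvature. We find the exact range of decay and parity rates in which this term can be dropped, and prove that outside this range no local criterion exists. Examples with prescribed constant mean curvature foliation are constructed.
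\end{abstract}
\maketitle

\S{\bf 1.} Let $(M^n,g)$, $n\ge3$, be an asymptotically flat end, identified with the complement of a ball in $\R^n$. Extend $g$ smoothly over the ball and write $g=\delta+h$, $r=|x|$, $\theta=x/r$. We write $f=O_k(r^s)$ if $r^{i-s}|\p^if|$ is bounded near infinity for each $i\le k$. The odd part of a tensor is taken with respect to $\iota(x)=-x$. For $\frac{n-2}2<\tau\le n-2$ and $\eta\ge0$, we say that $g$ is of \emph{type} $(\tau,\eta)$ if its ADM mass $m$ is nonzero and
\be\label{eq-type}
h=O_3(r^{-\tau}),\quad h^{\rm odd}=O_2(r^{-\tau-\eta}),\quad R_g\in L^1,\quad R_g=o(r^{-n}).
\ee
For $\eta=0$ the parity condition is empty, and for $\eta=1$ it is the Regge-Teitelboim condition on the metric. Throughout, $\Sp$ is the unit sphere, $g_\Sp$ its metric, $\omega$ its area, and
$$
\bar n=n-1,\qquad c_n=2\bar n\omega,\qquad \kappa=2\tau-(n-2)>0,\qquad \gamma=n-1-2\tau-\eta<1 .
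$$
The Euclidean measures are $dv_0$ and $d\sigma_0$. With $\mathcal Lh=h_{ij,ij}-h_{ii,jj}$ we have $R_g=\mathcal Lh+O(r^{-2-2\tau})$ and $c_nm=\int_{\R^n}\mathcal Lh\,dv_0$.

Such an end is foliated by almost round spheres $\Sigma_r$ of constant mean curvature $\bar n/r$. This goes back to Huisken-Yau \cite{HY} and Ye \cite{Ye}. Without asymptotic symmetry it is due to Nerz \cite{Nerz} for $n=3$ and to Eichmair-Koerber \cite{EK} for all $n$. Put
$$
\hy(r)=\frac{\int_{\Sigma_r}x\,d\sigma_0}{\int_{\Sigma_r}d\sigma_0}.
$$
The Hamiltonian definition \cite{BO}, in the form used by Corvino-Schoen \cite{CS}, is based on
\be\label{eq-CS}
\begin{split}
c_nm\,c^\a_{\rm CS}(r)&=\int_{S_r}\left[x^\a(h_{ij,i}-h_{ii,j})\theta^j-h_{i\a}\theta^i+h_{ii}\theta^\a\right]d\sigma_0\\
&=\int_{B_r}x^\a\mathcal Lh\,dv_0=-2\int_{S_r}x^\a H'(h)\,d\sigma_0 .
\end{split}
\ee
Here, for $h=h_{rr}dr^2+2b\,dr+h^\top$ with $b$ and $h^\top$ tangential,
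\be\label{eq-linH}
H'(h)=\tfrac12\p_r\tr h^\top-\Div_{S_r}b-\tfrac{\bar n}{2r}h_{rr}
\ee
is the linearized mean curvature of the coordinate sphere $S_r=\p B_r$. The equalities in \eqref{eq-CS} follow from the divergence theorem on $B_r$ and on $S_r$. The centers of mass $\hy$ and $\cs$ are the limits of $\hy(r)$ and $\cs(r)$ as $r\to\infty$, when these exist.

Chan-Tam \cite[Theorem 1]{CT} proved that if $n=3$ and $g$ differs from the Schwarzschild metric by $O_4(r^{-2})$, then these centers exist exactly when $\int_{B_r}xR_g\,dv_g$ converges. They also found such metrics with $R_g\ge0$ and no center. Other divergent examples are in \cite{BO,Huang2,CN}. When $\eta=1$ and $R_g^{\rm odd}$ decays fast enough, both centers exist and agree, by Huang \cite{Huang1} for $n=3$ and by \cite{EK} for all $n$. Nerz \cite[Theorem 6.3]{Nerz} compares the two centers for $n=3$ under a weaker parity condition; see Remark \ref{rem-Nerz}. Avalos \cite{Av} obtains a chart in which $\cs$ exists from decay of the Cotton tensor and of $R_g$. A recent survey is \cite{CM}.

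Our main result, Theorem \ref{t-main}, extends the criterion of Chan-Tam for $\hy$ to every metric of type $(\tau,0)$, by adding a nonlocal density to $R_g$. This density is not needed if $\gamma<0$ (Theorem \ref{t-parity}). If $\gamma\ge0$, no local volume or flux integral can detect the existence of $\hy$ (Theorem \ref{t-nonlocal}), and the leaves and the scalar curvature can be prescribed independently (Theorem \ref{t-prescribe}). Theorem \ref{t-AS} describes all possible motions of the leaves for asymptotically Schwarzschild metrics with $R_g\ge0$.

We first set up a Lyapunov-Schmidt reduction, following \cite{Ye,EK}. Let $k$ be a small symmetric $2$-tensor on $\mathcal A=\{\frac12\le|y|\le\frac32\}$, and let $v\in W^{2,2n}(\Sp)$ be small. We write $\|k\|$ for the $C^2$ norm and $\|v\|$ for the $W^{2,2n}$ norm. Let $\bar n+\mathcal H(k,v)$ be the mean curvature of $\Sp_v=\{(1+v(\theta))\theta\}$ in the metric $\delta+k$. It is affine in $\nabla^2v$, with coefficients depending smoothly on $\theta,v,\nabla v$ and on the values of $k,\p k$ on $\Sp_v$. So $\mathcal H$ is a $C^j$ map $C^{j+1}\times W^{2,2n}\to L^{2n}$, and
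$$
D_v\mathcal H=-(\Delta+\bar n)+O(\|k\|+\|v\|).
$$
Let $G$ be zero on linear functions and the inverse of $-(\Delta+\bar n)$ on their orthogonal complement. On a small ball in this complement, $v\mapsto v-G\mathcal H(k,v)$ is a contraction. Its fixed point $U(k)$ is Lipschitz in $k\in C^2$, is of class $C^j$ in $k\in C^{j+1}$, and satisfies
$$
\mathcal H(k,U(k))=\Lambda(k)\cdot\theta,\qquad \Lambda(k)\in\R^n .
$$
Using the normal and area element of $\delta+k$, define
$$
\mathcal T^\a(k,v)=\int_{\Sp_v}\mathcal H(k,v)\langle\p_\a,\nu\rangle\,d\sigma,\qquad T(k)=\mathcal T(k,U(k)).
$$
Then
\be\label{eq-TLambda}
T(k)=\left(\tfrac\omega nI+O(\|k\|)\right)\Lambda(k).
\ee
The map $T$ is $O(n)$-equivariant. Hence $T(k)=0$ whenever $k$ is invariant under a subgroup of $O(n)$ which fixes no nonzero vector. Finally, let $k_{r,z}$ have Cartesian components $h_{ij}(z+ry)$, and put
$$
\mathbf z(r)=-\frac{2r^{n-1}}{c_nm}\,T(k_{r,0}).
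$$

\begin{prop}\label{p-reduction}
Let $g$ be of type $(\tau,\eta)$. For large $r$ there is exactly one hypersurface $\Sigma_r$ of mean curvature $\bar n/r$ such that $r^{-1}\Sigma_r$ lies in a fixed small $C^2$ neighborhood of $\Sp$. Moreover,
$$
\hy(r)=\mathbf z(r)+o(1+|\mathbf z(r)|),\qquad \mathbf z(r)=\cs(r)+O(r^\gamma)=o(r).
$$
In particular, $\hy$ exists if and only if $\mathbf z(r)$ converges, and then the limits agree.
\end{prop}

\begin{proof}
By the first variation formula, and since the Euclidean normal $\nu_0$ has integral zero,
\be\label{eq-T}
\mathcal T^\a(k,v)=\frac12\int_{\Sp_v}\tr_{\Sp_v}(\p_\a k)\,d\sigma-\bar n\int_{\Sp_v}\left(\sqrt{\det(\delta+k)}-1\right)\nu_0^\a\,d\sigma_0 .
\ee
The integrands do not contain $\nabla^2v$, and they vanish when $k=0$. Thus $D_v\mathcal T=O(\|k\|)$ and $D_k\mathcal T=T_1+O(\|k\|+\|v\|)$ in operator norm, where $T_1(k)=\int_\Sp\theta H'(k)$. So $T_2=T-T_1$ satisfies
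\be\label{eq-Lip}
|T_2(k)-T_2(k')|\le C(\|k\|+\|k'\|)\,\|k-k'\|.
\ee
For $|z|\le r/4$ let $F(z)=-2r^{n-1}T(k_{r,z})/(c_nm)$. By \eqref{eq-CS},
$$
c_nm\,F(z)=\int_{B_r(z)}(x-z)\mathcal Lh\,dv_0-2r^{n-1}T_2(k_{r,z}).
$$
Since $T_2$ vanishes on even tensors, \eqref{eq-Lip} gives $\mathbf z(r)=F(0)=\cs(r)+O(r^\gamma)$. This is $o(r)$ because $\mathcal Lh\in L^1$.

The $z$-derivative of the integral above is $-c_nmI+o(1)$, because $\mathcal Lh=o(r^{-n})$. The last term has Lipschitz constant $O(r^{-\kappa})$ in $z$, by \eqref{eq-Lip}. Hence $z\mapsto z+F(z)$ has Lipschitz constant $o(1)$. So $F$ has a unique zero $z_r$, and $z_r=\mathbf z(r)+o(|\mathbf z(r)|)$.

By \eqref{eq-TLambda}, $\Sigma_r=z_r+r\Sp_{U(k_{r,z_r})}$ has mean curvature $\bar n/r$. Schauder estimates give $r^{-1}\Sigma_r\to\Sp$ in $C^2$. Any other hypersurface as in the statement can be written as $z+r\Sp_v$ with $z/r$ and $v$ small and $v$ orthogonal to the linear functions. Then $v=U(k_{r,z})$ and $F(z)=0$, which proves uniqueness. Finally, $\int_{\Sp_v}y\,d\sigma_0=n\int_\Sp\theta v+O(\|v\|^2)$, so $\hy(r)=z_r+O(r^{1-2\tau})=z_r+o(1)$.
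\end{proof}

By uniqueness, these $\Sigma_r$ are the leaves mentioned above. As a first consequence we have:

\begin{thm}\label{t-parity}
Let $g$ be of type $(\tau,\eta)$ with $2\tau+\eta>n-1$. If one of
$$
\hy(r),\qquad\cs(r),\qquad\int_{B_r}xR_g\,dv_g
$$
converges as $r\to\infty$, then all three do, and $\hy=\cs$.
\end{thm}

\begin{proof}
As $\gamma<0$, Proposition \ref{p-reduction} deals with the first two. The function $R_g\sqrt{\det g}-\mathcal Lh$ is a sum of terms $h\,\p^2h$ and $\p h\,\p h$ with coefficients smooth in $h$, and it is even if $h$ is even. So its odd part is $O(r^{-2-2\tau-\eta})$. Its first moment over $S_r$ is therefore $O(r^{\gamma-1})$, which is integrable. Now use \eqref{eq-CS}.
\end{proof}

The parity count in this proof is well known, see \cite[Appendix E]{CD} and \cite{CS}. The theorem of Chan-Tam is contained in the case $n=3$, $\tau=\eta=1$.

\vskip .3cm

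\S{\bf 2.} We now remove the parity assumption. Let $H$ and $\mathring A$ be the mean curvature and the trace-free second fundamental form of $S_r$ in the metric $g$. In the next three displays, norms and operators are those of the round sphere of radius $r$. Let $u$ be the function on $S_r$, orthogonal to the linear functions, such that
$$
\left(\Delta+\frac{n-1}{r^2}\right)u=H-\frac{n-1}r\qquad\text{modulo linear functions.}
$$
Let $\mathring\nabla^2$ be the trace-free Hessian, and put
$$
\Xi=\mathring A-\mathring\nabla^2u,\qquad w=\tfrac12h_{rr}+\p_ru .
$$
Let $t$ be the $L^2$ projection of $h^\top$ to the trace-free, divergence-free (TT) tensors on $S_r$. It vanishes if $n=3$. Define
\be\label{eq-E}
\mathcal E=|\Xi|^2+\frac{n-1}{n-2}\left(|\nabla w|^2-\frac n{r^2}w^2\right)+\frac14\left(|\nabla t|^2+\frac2{r^2}|t|^2\right).
\ee
Thus $\mathcal E=O(r^{-2-2\tau})$, and it is found by solving linear equations on round spheres.

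For $n=3$ and slow decay the cubic error terms are not integrable, and we need a nonlinear version of $\mathcal E$. The first step makes sense for all $n$. Let $\e=r^{-\tau}$, $k=k_{r,0}$, $U=U(k)$, $\Lambda=\Lambda(k)$, and let a dot denote $r\p_r$. We have $\|k\|_{C^3}+\|\dot k\|_{C^2}\le C\e$. Schauder estimates for $\mathcal H(k,U)=\Lambda\cdot\theta$ and for its derivative in $r$ give
\be\label{eq-Schauder}
\|U\|_{C^{3,1/2}}+\|\dot U\|_{C^{2,1/2}}+|\Lambda|+|\dot\Lambda|\le C\e .
\ee
So the centered spheres $\tilde S_r=r\Sp_U$, $r\ge r_0$, foliate the end. Let $D_r$ be the region between $\tilde S_{r_0}$ and $\tilde S_r$. Let $N$ be the lapse and $\tilde\Xi$ the trace-free second fundamental form of this foliation. Identify $\tilde S_r$ with $\Sp$ by $\theta$, and put
$$
\hat g=r^{-2}N^{\frac2{n-2}}\,g|_{\tilde S_r}.
$$
Then $N-1$ and $\hat g-g_\Sp$ are $O(\e)$ in $C^{2,1/2}$.

Now let $n=3$. The conformal Killing operator of $\Sp$ is then elliptic and onto, so its kernel varies smoothly with the metric. Hence $\hat g$ has conformal vector fields $X^\a$, smooth in $r$, with $X^\a=\nabla\theta^\a+O(\e)$ in $C^1$. On $\tilde S_r$, with norms taken in $g$, put
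$$
\tilde x^\a=-\frac r{2N}\Div_{\hat g}X^\a,\qquad
\tilde{\mathcal E}=|\tilde\Xi|^2+2|\nabla\log N|^2-\frac1{r^2}\left(2N^2+\frac4N-6\right).
$$
Then $\tilde x=x+O(r^{1-\tau})$. Multiplying $(X^\a)$ by a matrix $I+O(\e)$, we arrange that
\be\label{eq-normal}
\int_{\tilde S_r}\tilde x^\a\theta^\beta\,d\sigma_g=\frac{4\pi r^3}3\,\delta^{\a\beta}.
\ee

\begin{thm}\label{t-main}
Let $g$ be of type $(\tau,0)$, where $\tau>\frac{n-2}2$.
\begin{enumerate}
\item[(i)] If $n\ge4$, then $\hy$ exists if and only if
$$
\lim_{r\to\infty}\int_{B_r\setminus B_{r_0}}x\,(R_g+\mathcal E)\,dv_g
$$
exists. The same holds if $n=3$, $\tau>\frac23$ and $R_g=O(r^{-2-2\tau})$.
\item[(ii)] If $n=3$, then, with no further assumption, $\hy$ exists if and only if
$$
\lim_{r\to\infty}\int_{D_r}\tilde x\,(R_g+\tilde{\mathcal E})\,dv_g
$$
exists.
\end{enumerate}
\end{thm}

Part (ii) rests on the Kazdan-Warner identity. In higher dimensions $\hat g$ need not have conformal vector fields, and we use the following lemma in its place.

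\begin{lma}\label{l-KW}
Let $b$ be a symmetric $2$-tensor on $\Sp$ with $\|b\|_{C^{2,1/2}}\le\e$ small, and let $t$ be its TT part. Let $\varrho=R_{g_\Sp+b}-\bar n(n-2)$. Then
$$
\int_\Sp\theta\varrho=-\frac14\int_\Sp\theta\left(|\nabla t|^2+2|t|^2\right)+O\left(\e^3+\e\|\varrho\|_{L^1}\right).
$$
\end{lma}

\begin{proof}
The linear part of $\varrho$ is $\varrho_1(b)=\Div\Div b-\Delta\tr b-(n-2)\tr b$. It is orthogonal to $\theta^\a$ because $\nabla^2\theta^\a=-\theta^\a g_\Sp$. So $\int\theta\varrho=Q(b,b)+O(\e^3)$ for a symmetric bilinear map $Q$. After an integration by parts, $|Q(b,b')|\le C\|b\|_{W^{1,1}}\|b'\|_{C^1}$.

Decompose $b=t+L_Xg_\Sp+fg_\Sp$, with $f$ orthogonal to the linear functions and $\|t\|_{C^2}+\|X\|_{C^3}\le C\e$. Then $\varrho_1(t)=0$ and $\varrho_1(b)=-(n-2)(\Delta+\bar n)f$. So $\|f\|_{W^{1,1}}\le C\|\varrho_1(b)\|_{L^1}$. Differentiating $R_{\phi^*\hat g}=R_{\hat g}\circ\phi$ once in $\phi$ and once in $\hat g$ gives
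$$
2Q(L_Xg_\Sp,b')=\int\theta\,X(\varrho_1(b')).
$$
Hence
$$
|Q(b,b)-Q(t,t)|=|Q(L_Xg_\Sp+fg_\Sp,\,b+t)|\le C\e\|\varrho_1(b)\|_{L^1}\le C\e\|\varrho\|_{L^1}+C\e^3 .
$$
For a TT tensor $t$, the quadratic part of $R_{g_\Sp+t}$ is
$$
\tfrac12\Delta|t|^2-|t|^2-\tfrac14|\nabla t|^2-\tfrac12\nabla_it_{jl}\nabla_jt_{il}.
$$
Using $\nabla_i\nabla_jt_{il}=\bar n\,t_{jl}$ and integrating by parts, we get $\int\theta\,\nabla_it_{jl}\nabla_jt_{il}=-n\int\theta|t|^2$. Also $\int\theta\Delta|t|^2=-\bar n\int\theta|t|^2$. So $Q(t,t)=-\frac14\int\theta(|\nabla t|^2+2|t|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $\mathbf y(r)=-\frac{2\omega}nr^{n-1}\Lambda$. By \eqref{eq-TLambda}, $c_nm\,\mathbf z=(I+O(\e))\mathbf y$. So $\hy$ exists if and only if $\mathbf y$ converges.

For any foliation by hypersurfaces $\Sigma$ with lapse $N$, the Gauss equation and the variation of the mean curvature give
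\be\label{eq-Gauss}
R_g+|\mathring A_\Sigma|^2=R_\Sigma-\frac{2\Delta_\Sigma N}N-2\nu(H_\Sigma)-\frac n{\bar n}H_\Sigma^2 .
\ee
On $\Sigma=\tilde S_r$ we have $rH_\Sigma=\bar n+\Lambda\cdot\theta$, and the velocity of the parametrization $r(1+U)\theta$ has tangential part $O(\e)$. So $r^2N\nu(H_\Sigma)=-\bar n+(\dot\Lambda-\Lambda)\cdot\theta+O(\e|\Lambda|)$. The formula for a conformal change of metric reads
$$
r^{-2}N^{\frac2{n-2}}R_{\hat g}=R_\Sigma-\frac{2\Delta_\Sigma N}N+\frac{n-1}{n-2}|\nabla\log N|^2 .
$$
Since $2(\dot\Lambda+\bar n\Lambda)=-\frac n\omega r^{2-n}\mathbf y'$, we obtain on $\tilde S_r$
\be\label{eq-key}
\begin{split}
r^2\Big(R_g+|\tilde\Xi|^2+\frac{n-1}{n-2}|\nabla\log N|^2\Big)
={}&N^{\frac2{n-2}}R_{\hat g}+\frac{2\bar n}N-n\bar n\\
&+\frac{n\,r^{2-n}}{\omega N}\,\mathbf y'\cdot\theta+O(\e r^{1-n}|\mathbf y|).
\end{split}
\ee

(i) We first compare the quantities in \eqref{eq-key} with those in \eqref{eq-E}. By definition $u/r=-G\mathcal H(k,0)$. Expand the equation $G\mathcal H(k,U)=0$ and its derivative in $r$ about $U=0$. By \eqref{eq-Schauder}, both $U-u/r$ and $r\p_r(U-u/r)$ are $O(\e^2)$ in $W^{2,2n}$. Therefore, after rescaling to $\Sp$,
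\begin{itemize}
\item $\tilde\Xi-\Xi=O(\e^2)$ in $L^2$;
\item $\log N=\frac12h_{rr}+U+\dot U+O(\e^2)=w+O(\e^2)$ in $W^{1,2}$;
\item the TT part of $\hat g-g_\Sp$ is $t+O(\e^2)$ in $W^{1,2}$, because $U$ and $N$ contribute only multiples of $g_\Sp$ to first order.
\end{itemize}
Next,
$$
\bar n(n-2)N^{\frac2{n-2}}+\frac{2\bar n}N-n\bar n=\frac{n(n-1)}{n-2}(\log N)^2+O(\e^3).
$$
Let $\tilde R$ be the restriction of $R_g$ to $\tilde S_r$, and let $\mathsf R(r)=r^n\int_\Sp|\tilde R|$. By \eqref{eq-key}, the function $\varrho=R_{\hat g}-\bar n(n-2)$ satisfies
$$
r^{n-2}\|\varrho\|_{L^1}\le C\left(\mathsf R+r^{n-2}\e^2+|\mathbf y'|+|\mathbf y|/r\right).
$$
Multiply \eqref{eq-key} by $r^{n-2}\theta$, integrate over $\Sp$ and apply Lemma \ref{l-KW}. This gives
\be\label{eq-yprime}
\mathbf y'=r^n\int_\Sp\theta\tilde R+\int_{S_r}x\,\mathcal E\,d\sigma_0+O\left(r^{n-2}\e^3+\e\mathsf R+\e|\mathbf y|/r+\e|\mathbf y'|\right).
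\ee
In particular $|\mathbf y'|\le C(\mathsf R+r^{n-2}\e^2+|\mathbf y|/r)$, so the last error term may be omitted.

The other errors are integrable in $r$. If $n\ge4$, this holds because $3\tau>n-1$, $\tau>1$, $\mathsf R=o(1)$ and $\mathbf y=o(r)$. If $n=3$, our assumptions give $\mathsf R=O(r^{1-2\tau})$, and \eqref{eq-CS} and Proposition \ref{p-reduction} give $\mathbf y=O(r^{2-2\tau}\log r)$. The errors are then $O(r^{1-3\tau}\log r)$.

In both cases $|x|^{1-\tau}(|R_g|+|\mathcal E|)$ is integrable, and the integral of $|x||R_g|$ over the region between $S_r$ and $\tilde S_r$ tends to zero. Integrating \eqref{eq-yprime}, we conclude that
$$
\mathbf y(r)-\int_{B_r\setminus B_{r_0}}x\,(R_g+\mathcal E)\,dv_g
$$
converges. This proves (i).

(ii) For $n=3$, \eqref{eq-key} becomes
$$
r^2(R_g+\tilde{\mathcal E})=N^2(R_{\hat g}-2)+\frac{3\,\mathbf y'\cdot\theta}{4\pi rN}+O(\e r^{-2}|\mathbf y|).
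$$
The Kazdan-Warner identity, in the form of Bourguignon-Ezin \cite{BE}, states that $\int X(R_{\hat g})\,d\sigma_{\hat g}=0$ for every conformal vector field $X$ of a closed manifold. So $\int(R_{\hat g}-2)\Div_{\hat g}X^\a\,d\sigma_{\hat g}=0$. Multiply the last display by $r^{-2}N\tilde x$ and integrate with respect to $d\sigma_g=r^2N^{-2}d\sigma_{\hat g}$. By \eqref{eq-normal} and the coarea formula,
$$
\frac d{dr}\int_{D_r}\tilde x\,(R_g+\tilde{\mathcal E})\,dv_g=\mathbf y'+O(r^{-1-\tau}|\mathbf y|).
$$
If the integral is bounded, then so is $\mathbf y$, by Gronwall's inequality. If $\mathbf y$ is bounded, then its difference from the integral converges. This proves (ii).
\end{proof}

\vskip .3cm

\S{\bf 3.} One would prefer to replace $\mathcal E$ by a local expression in the metric, or to add local terms to the flux \eqref{eq-CS}. In this section we show that this is impossible as soon as the hypothesis of Theorem \ref{t-parity} fails. By a \emph{local quantity} we mean a family
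$$
I_r(g)=\int F\left(r,x,g(x),\p g(x),\dots,\p^jg(x)\right)d\lambda_r(x),
$$
where $F$ is vector valued and the $\lambda_r$ are compactly supported measures independent of $g$. Examples are integrals over $B_r$ or $S_r$, their sums, and their averages in $r$. If $h_1,h_2$ have disjoint supports, then
\be\label{eq-add}
I_r(g+h_1+h_2)=I_r(g+h_1)+I_r(g+h_2)-I_r(g).
\ee
The center of mass does not behave in this way:

\begin{lma}\label{l-interaction}
Let $\Gamma\subset O(n)$ be the symmetry group of a regular simplex. There are smooth symmetric tensors $k_1,k_2$, supported in $\{\frac34<r<\frac54\}$, such that $k_1$ is even, $k_2$ is $\Gamma$-invariant, and
$$
\mathcal Lk_1=\mathcal Lk_2=0,\qquad D^2T(0)(k_1,k_2)\ne0 .
$$
Moreover, $k_1$ is supported in the cones over $\pm O_1$ and $k_2$ in the cones over $AO_2$, $A\in\Gamma$, where all these sets are small, pairwise disjoint, closed caps in $\Sp$.
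\end{lma}

\begin{proof}
Linearizing \eqref{eq-Gauss}, for a function $f$ and a family $\Theta(r)$ of trace-free symmetric tensors on $\Sp$ we get
$$
r^2\mathcal L(f\,dr^2+r^2\Theta)=\bar n\,r\p_rf+\bar n(n-2)f-\Delta f+\Div\Div\Theta .
$$
On $\Sp$ we have $\Div\Div(\Delta-2\bar n)\Theta=\Delta\Div\Div\Theta$. So for fixed trace-free $\Theta_i$ and $\chi_i\in C_c^\infty(\frac34,\frac54)$, the tensors
$$
k_i=\chi_i\,(\Div\Div\Theta_i)\,dr^2+r^2\left[\chi_i(\Delta-2\bar n)\Theta_i-\bar n\left(r\chi_i'+(n-2)\chi_i\right)\Theta_i\right]
$$
satisfy $\mathcal Lk_i=0$. Take $\chi_1(1)=0$, $\chi_1'(1)=-1/\bar n$ and $\chi_2(1)=2/\bar n$. By \eqref{eq-linH},
$$
DU(0)k_1=0,\qquad v_2:=DU(0)k_2=G\Div\Div\Theta_2 .
$$

Suppose the supports are disjoint. Since $\mathcal T(k,0)$ is local in $k$ and $\mathcal T(0,v)=0$, we have $D^2T(0)(k_1,k_2)=D_kD_v\mathcal T(0,0)(k_1,v_2)$. By \eqref{eq-T}, $D_k\mathcal T^\a(0,v)k_1$ is the derivative of
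$$
\mathcal F(\p\Omega)=\frac12\int_{\p\Omega}\tr_{\p\Omega}k_1\,d\sigma_0-\frac{\bar n}2\int_\Omega\tr k_1\,dv_0
$$
under translation of $\p\Omega=\Sp_v$ in the direction $e_\a$. To second order in $v$,
$$
\mathcal F(\Sp_v)-\mathcal F(\Sp)=-\frac12\int_\Sp\Theta_1(\nabla v,\nabla v)+\frac14\int_\Sp v^2\Div\Div\Theta_1=\frac12\int_\Sp v\,\langle\Theta_1,\nabla^2v\rangle .
$$
There is no linear term, the translation corresponds to $v=\theta^\a$ to first order, and $\mathring\nabla^2\theta^\a=0$. Polarizing, we get
\be\label{eq-cross}
D^2T(0)(k_1,k_2)=\frac12\int_\Sp\theta\,\langle\Theta_1,\mathring\nabla^2v_2\rangle .
\ee

It remains to choose $\Theta_1$ and $\Theta_2$. As $-I\notin\Gamma$, there is $p\in\Sp$ such that the points $\pm Ap$, $A\in\Gamma$, are distinct. Let $\Theta_p\neq0$ be a trace-free symmetric tensor at $p$. For the moment let $\Theta_2$ be the sum of the images under $\Gamma$ of the distribution $\Theta_p\delta_p$.

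We claim that $\mathring\nabla^2v_2^{\rm odd}$ is not identically zero on the connected set $\Sp\setminus(\pm\Gamma p)$. Otherwise $v_2^{\rm odd}$ agrees there with a linear function $l$. Near $p$, the distribution $v_2^{\rm odd}-l$ is then a finite sum of derivatives of $\delta_p$, and
$$
-(\Delta+\bar n)(v_2^{\rm odd}-l)=\tfrac12\Div\Div(\Theta_p\delta_p).
$$
Comparing terms of top order, $|\xi|^2$ divides the polynomial $\Theta_p(\xi,\xi)$. This is impossible, and the claim follows.

So $\mathring\nabla^2v_2^{\rm odd}\not\equiv0$ in the interior of some small closed cap $O_1$ disjoint from $\pm\Gamma p$. This remains true if $\Theta_p\delta_p$ is replaced by a smooth trace-free approximation supported in a small enough cap $O_2$ about $p$. Let $\varphi\ge0$ be smooth, even, and positive exactly in the interiors of $\pm O_1$. Then $\Theta_1=\varphi\,\theta^1\mathring\nabla^2v_2^{\rm odd}$ is even, and the first component of \eqref{eq-cross} is $\frac12\int\varphi(\theta^1)^2|\mathring\nabla^2v_2^{\rm odd}|^2>0$.
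\end{proof}

\begin{thm}\label{t-nonlocal}
Suppose $2\tau+\eta\le n-1$. There are a metric $g_0$ on $\R^n$ and tensors $h_1,h_2$ with disjoint supports such that
$$
g_0,\qquad g_0+h_1,\qquad g_0+h_2,\qquad g_0+h_1+h_2
$$
are smooth complete metrics of type $(\tau,\eta)$, with the same mass $m>0$ and with nonnegative, compactly supported scalar curvature. For the first three $\hy=0$, and for the last one $\hy$ does not exist.

Consequently there is no local quantity whose convergence is equivalent to the existence of $\hy$ for all metrics of type $(\tau,\eta)$, even among those which are scalar flat near infinity.
\end{thm}

\begin{proof}
Let $\zeta(r)$ be smooth and nondecreasing, zero near $0$, one near infinity, with $\zeta'>0$ on $[2,3]$. For small $m>0$ let
$$
g_0=(1-2m\zeta r^{2-n})^{-1}dr^2+r^2g_\Sp,\qquad\text{so that}\quad R_{g_0}=2\bar nm\,\zeta'r^{1-n}.
$$
Let $s_1=\tau$ and $s_2=\tau+\eta$. Both lie in $(\frac{n-2}2,\frac n2)$. Fix $i\in\{1,2\}$ and choose $\beta$ with
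$$
\max\{s_i,\,n-2\}<\beta<\min\{2s_i,\ s_i+n-2,\ n-1\}.
$$
Let $\mathcal C$ be the part of the cone over $O_i$ where the coordinate along its axis is at least $1$. Let $k$ be the part supported in $\mathcal C$ of the tensor with components $m\sum_{j\ge1}16^{-js_i}k_i(16^{-j}x)$. Then $\mathcal Lk=0$ and $k=O_\infty(r^{-s_i})$.

We correct the scalar curvature inside $\mathcal C$. Localization in cones is due to Carlotto-Schoen \cite{CaS}; we use the kernel of Mao-Tao \cite{MT}. If $\vartheta\in C^\infty(\Sp)$ is supported in $O_i$ and has integral one, then $E_{ab}=\vartheta(\theta)x^ax^br^{-n}$ satisfies
$$
\p_a\p_bE_{ab}=\p_b(\vartheta x^br^{-n})=\delta_0 .
$$
Fix a smooth function $\varphi$ of integral one supported in $\mathcal C\cap\{2<r<3\}$, and put
$$
\Pi f=\Big(E-\frac{\tr E}{n-1}\,\delta\Big)*\Big(f-\varphi\int f\Big).
$$
Then $\mathcal L\Pi f=f-\varphi\int f$. By convexity of the cone, $\Pi f$ is supported in $\mathcal C$ if $f$ is.

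Let $C^{j,1/2}_\beta$ be the weighted H\"older space on $\R^n$ with decay $r^{-\beta}$. The kernel is smooth off the origin and homogeneous of degree $2-n$, and it acts on a function of integral zero. As for the Newtonian potential, $\Pi:C^{1,1/2}_{\beta+2}\to C^{3,1/2}_\beta$ is therefore bounded for $n-2<\beta<n-1$. Consider the equation
\be\label{eq-fixed}
f=R_{g_0}+\mathcal L(k+\Pi f)-R_{g_0+k+\Pi f}
\ee
for small $f\in C^{1,1/2}_{\beta+2}$ supported in $\mathcal C$. The right side is supported in $\mathcal C$, and its linear terms cancel. By the choice of $\beta$, it has norm at most $C(m+\|f\|)^2$ and Lipschitz constant at most $C(m+\|f\|)$. So for small $m$ there is a solution with $\|f\|\le Cm^2$. It is smooth: convolution commutes with translations, so the same Lipschitz bound controls the difference quotients of $f$, and inductively those of its derivatives. By \eqref{eq-fixed},
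$$
R_{g_0+k+\Pi f}=R_{g_0}-\varphi\int f .
$$
This has compact support, and it is nonnegative for small $m$.

Let $h_i$ be the sum of the images of $k+\Pi f$ under $\{\pm I\}$ if $i=1$, and under $\Gamma$ if $i=2$. All these images have disjoint supports. The four metrics have mass $m$, because $\beta>n-2$ and $k$ vanishes near the spheres $r=4\cdot16^j$. They are of type $(\tau,\eta)$ because $h_1$ is even. For the first three, $\mathbf z(r)=0$ by symmetry.

Since $T$ is of class $C^2$ on $C^3(\mathcal A)$, taking the mixed second difference of $T$ gives, for the fourth metric,
$$
T(k_{r,0})=D^2T(0)\big(h_1(r\,\cdot),h_2(r\,\cdot)\big)+o(r^{-2\tau-\eta}).
$$
In $C^3(\mathcal A)$, the tensor $r^{s_i}h_i(r\,\cdot)$ tends to $mk_i$ along $r=16^j$ and to zero along $r=4\cdot16^j$. By Lemma \ref{l-interaction}, $r^{-\gamma}\mathbf z(r)$ has a nonzero limit along the first sequence and tends to zero along the second. As $\gamma\ge0$, $\mathbf z(r)$ diverges, and so $\hy$ does not exist. The last assertion follows from \eqref{eq-add}.
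\end{proof}

In the same range the two centers can disagree for a simpler reason.

\vskip .2cm

{\bf Example}: Let $\gamma\ge0$, $\rho=r+r^{1-\tau}$ and $\lambda=r^{-\tau-\eta}$. Let $\phi_s$ be the flow of $Y=\nabla\theta^1$ on $\Sp$. Pull back the Schwarzschild metric $(1-2m\rho^{2-n})^{-1}d\rho^2+\rho^2g_\Sp$ by $(r,\theta)\mapsto(\rho,\phi_\lambda(\theta))$. The result is of type $(\tau,\eta)$. Its coordinate spheres have constant mean curvature, so $\hy=0$. On the other hand,
$$
h^{\rm odd}=\rho^2\left(\lambda L_Yg_\Sp+2\lambda'\,d\theta^1dr\right)+O_1(\lambda^3).
$$
By \eqref{eq-linH}, $H'(h^{\rm odd})=-\bar n(\rho^2/r^2)'\lambda\,\theta^1+O(\lambda^3/r)$. So \eqref{eq-CS} gives
$$
\cs(r)=-\frac{2\tau}{nm}\,r^\gamma\,(e_1+o(1)).
$$
If $\gamma=0$, both centers exist and they are different.

\begin{remark}\label{rem-Nerz}
In \cite[Theorem 6.3]{Nerz} the equivalence of the two centers is stated for $n=3$ under a weak Regge-Teitelboim condition, which we read as $\eta=\frac12$ in \eqref{eq-type}. Theorem \ref{t-parity} agrees with this for $\tau>\frac34$. The Example shows that, with this reading, the restriction $\tau>\frac34$ is needed.
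\end{remark}

\vskip .3cm

\S{\bf 4.} The examples in \cite{CT} show that $\hy(r)$ may oscillate. In this section we prescribe the leaves exactly. We use quasi-spherical metrics in the sense of Bartnik \cite{Ba}, with the lapse chosen to make the mean curvature constant. For $n=3$ and $Z=0$, the metrics in the next lemma are the spatial metrics of the quasi-spherical models of Szekeres \cite{Sz}.

\begin{lma}\label{l-ansatz}
Let $a(\rho)$ be a curve in $\R^n$ with $|a'|\le\frac12$, and use the coordinates $x=P(\rho\theta)=a(\rho)+\rho\theta$, $\theta\in\Sp$. Let $\mu(\rho)$ be a function and $Z(\rho)$ a family of vector fields on $\Sp$. Put
$$
q=2\mu\rho^{2-n},\qquad\psi=-\frac1{\bar n}\Div Z,\qquad W=1+a'\cdot\theta+\psi,
$$
and assume $q<1$ and $W>0$. Then in the metric
\be\label{eq-ansatz}
g=\frac{W^2}{1-q}\,d\rho^2+\left|\rho\,d\theta+\left((a')^\top+Z\right)d\rho\right|^2
\ee
the Euclidean sphere $S_\rho(a(\rho))$ has constant mean curvature $\bar n\sqrt{1-q}/\rho$, and
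\be\label{eq-R}
\rho^2WR_g=-2(\Delta+\bar n)\psi+2\bar n\rho^{3-n}\mu'+n\bar n\,q(W-1)-\frac{1-q}W|\mathcal SZ|^2 .
\ee
Here $\mathcal SZ$ is the trace-free part of $\frac12L_Zg_\Sp$. If $\mu=0$ and $Z=0$, then $g=|dx|^2$.
\end{lma}

\begin{proof}
The spheres have metric $\rho^2g_\Sp$ and lapse $N=W/\sqrt{1-q}$. Since $\frac12L_{(a')^\top}g_\Sp=-(a'\cdot\theta)g_\Sp$, their second fundamental form is $\rho N^{-1}(Wg_\Sp-\mathcal SZ)$. This gives the mean curvature. By \eqref{eq-Gauss},
$$
\rho^2WR_g=\bar n(n-2)W-2\Delta W+\bar n\left(\rho q'+2-2q\right)-n\bar n(1-q)W-\frac{1-q}W|\mathcal SZ|^2,
$$
which simplifies to \eqref{eq-R}. The last claim follows from $dx=(a'+\theta)\,d\rho+\rho\,d\theta$.
\end{proof}

\begin{thm}\label{t-prescribe}
Suppose $2\tau+\eta\le n-1$. Let $m>0$, let $a(\rho)=O_\infty(\rho^\gamma)$ be any curve in $\R^n$, and let $K$ be any function with
$$
K=O_\infty(r^{-2-2\tau}),\qquad K^{\rm odd}=O_\infty(r^{-2-2\tau-\eta}).
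$$
Then there is a complete metric $g$ on $\R^n$, of type $(\tau,\eta)$ and mass $m$, such that:
\begin{enumerate}
\item[(i)] $R_g=\chi K$ for a cutoff function $0\le\chi\le1$ equal to $1$ near infinity;
\item[(ii)] near infinity the leaves of the constant mean curvature foliation are exactly the Euclidean spheres $S_\rho(a(\rho))$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r_0$ be large. Cut off $a$ and $K$ at scale $r_0$, so that they vanish up to radius $2r_0$. Let $\chi_0(\rho)$ be a cutoff at the same scale, equal to $0$ for $\rho\le r_0$ and to $1$ for $\rho\ge2r_0$. All bounds below are uniform in $r_0$.

As in Huang-Schoen-Wang \cite{HSW}, the center is moved by the quadratic interaction of two perturbations. Choose nonzero divergence-free vector fields $X_1,\dots,X_n$ on $\Sp$, supported in small caps about $e_1,\dots,e_n$. They are not Killing fields, so $\mathcal SX_i\not\equiv0$. For $b\in\R^n$ let
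$$
Y_+=\sum_i(X_i+\iota_*X_i),\qquad Y_b=\sum_ib_i(X_i-\iota_*X_i).
$$
If the caps are small enough, the map
\be\label{eq-iso}
b\mapsto\int_\Sp\theta\,\langle\mathcal SY_+,\mathcal SY_b\rangle=2\sum_ib_i\int_\Sp\theta\,|\mathcal SX_i|^2
\ee
is an isomorphism of $\R^n$. In Lemma \ref{l-ansatz} take $Z=Y-\bar n\nabla\Delta^{-1}\psi$, where
$$
Y=\rho^{-\tau}(\chi_0Y_++\rho^{-\eta}Y_b),\qquad\psi=\rho^{-2\tau}(\psi_++\rho^{-\eta}\psi_-),\qquad2\bar n\mu'=\rho^{-1-\kappa}e .
$$
Here $\psi_+$ is even, $\psi_-$ is odd, and both are orthogonal to the affine functions. For fixed $\rho$ and $\mu\in[m/2,2m]$, we solve $R_g=K$ for the unknowns $(\psi_-,b,\psi_+,e)$.

Say that a quantity has order $s$ if it is $O_\infty(\rho^{-s})$ and its odd part is $O_\infty(\rho^{-s-\eta})$. Orders add under multiplication. They are preserved by composition with $P^{\pm1}$, since $a/\rho=O_\infty(\rho^{-\kappa-\eta})$. So $\rho^2K\circ P=\rho^{-2\tau}(K_++\rho^{-\eta}K_-)$, with $K_+$ even, $K_-$ odd and $K_\pm=O_\infty(1)$. For fixed values of $\mu$ and the unknowns, $W-1$, $Y$, $q$, $\psi$ have orders $\kappa$, $\tau$, $n-2$, $2\tau$ respectively, and $\kappa\le\tau\le n-2$. Hence the odd and even parts of \eqref{eq-R} become
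\begin{align}
-2(\Delta+\bar n)\psi_--2\chi_0\langle\mathcal SY_+,\mathcal SY_b\rangle&=K_--2n\bar n\mu\,\rho^{1-\gamma}a'\cdot\theta+\rho^{-\kappa}E_-,\label{eq-odd}\\
-2(\Delta+\bar n)\psi_++e&=K_++\chi_0^2|\mathcal SY_+|^2+\rho^{-2\eta}|\mathcal SY_b|^2+\rho^{-\kappa}E_+.\label{eq-even}
\end{align}
The remainders $E_\pm$ come from $(W-1)\rho^2K$, from $q\psi$, from $(\frac{1-q}W-1)|\mathcal SZ|^2$, and from the terms of $|\mathcal SZ|^2$ containing $\psi$. Each of these has order at least $2\tau+\kappa$. As $\mathcal S\nabla\Delta^{-1}$ is bounded on every $C^{j,1/2}$, the $E_\pm$ are smooth functions of $\log\rho$, $\mu$ and the unknowns which lose no derivatives of $\psi_\pm$. All their derivatives are bounded on bounded sets of the unknowns, uniformly for large $\rho$.

Replace $\chi_0$ by $1$ on the left of \eqref{eq-odd}. By \eqref{eq-iso}, the left sides are then invertible linear maps of $(\psi_-,b)$ and of $(\psi_+,e)$. Without the remainders the system is triangular. So for large $r_0$ the contraction principle gives a unique solution in a fixed large ball, with $\psi_\pm\in C^{2,1/2}$. Schauder estimates and differentiation of the system bound all its derivatives in $(\log\rho,\mu,\theta)$.

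For $\rho\le2r_0$ we have $a=0$ and $K=0$, so the system is invariant under $(\psi_-,b)\mapsto-(\psi_-,b)$. By uniqueness $b=0$ there, so replacing $\chi_0$ had no effect. For $\rho\le r_0$ all the unknowns vanish.

Now solve the ordinary differential equation $2\bar n\mu'=\rho^{-1-\kappa}e(\rho,\mu)$ with $\mu(\infty)=m$. For large $r_0$ the solution stays in $[m/2,2m]$, and $\mu=m+O_\infty(\rho^{-\kappa})$. The metric \eqref{eq-ansatz} then has $R_g=K$, and it is Schwarzschild for $r_0/2\le\rho\le r_0$. By Corvino \cite{Co}, $\R^n$ carries a scalar flat metric which equals a Schwarzschild metric of positive mass outside a compact set. After scaling it to have mass $\mu(r_0)$, we use it to fill in the ball. This is possible since $\mu(r_0)\le2m$ and $r_0$ is large.

It remains to check the type and the mass. Let $W_0=1+a'\cdot\theta$ and $V=Y/W_0$. Since $\theta\cdot dx=W_0\,d\rho$, in the coordinates $x$ we have
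$$
h=q\,\theta\otimes\theta+\theta\otimes V+V\otimes\theta+(\text{terms of order }2\tau).
$$
So $h$ has order $\tau$, as required. On $S_\rho(a(\rho))$, whose Euclidean normal is $\theta$,
$$
(h_{ij,i}-h_{ii,j})\theta^j=\frac{\bar nq}\rho+\Div_{S_\rho(a)}V+2V(\log W_0)+O(\rho^{-1-2\tau}).
$$
The two middle terms have integral zero, because $V(\log W_0)=-Y(1/W_0)$ and $\Div Y=0$. The flux is thus $c_n\mu+o(1)$, and the mass is $m$. Finally, (ii) follows from Lemma \ref{l-ansatz} and the uniqueness in Proposition \ref{p-reduction}.
\end{proof}

\begin{cor}
If $2\tau+\eta\le n-1$, both implications of the criterion of Chan-Tam for $\hy$ fail among complete metrics of type $(\tau,\eta)$ with $R_g\ge0$.
\end{cor}

\begin{proof}
With $K=0$ and $a=e_1\sin\log\rho$, the metric is scalar flat and $\hy$ does not exist. With $a=0$ and $K=r^{-2-2\tau}(1+r^{-\eta}\theta^1)$ we have $\hy=0$, while $\frac d{dr}\int_{B_r}x^1R_g\,dv_g=(\frac\omega n+o(1))r^{\gamma-1}$ is not integrable.
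\end{proof}

We end with the setting of \cite{CT}, in any dimension. Consider metrics with
\be\label{eq-AS}
g=\left(1+\frac m{2r^{n-2}}\right)^{\frac4{n-2}}\delta+O_\infty(r^{1-n}).
\ee
By \eqref{eq-CS} and Proposition \ref{p-reduction}, $\hy(r)$ differs by $o(1)$ from a curve of class $O_\infty(1)$. Nonnegative scalar curvature imposes no further restriction.

\begin{thm}\label{t-AS}
Let $m>0$ and let $a(\rho)=O_\infty(1)$ be any curve in $\R^n$. There is a complete metric on $\R^n$ satisfying \eqref{eq-AS} and $R_g\ge0$ whose leaves near infinity are the spheres $S_\rho(a(\rho))$. In particular, every nonempty compact connected subset of $\R^n$ is the set of limit points of $\hy(r)$ for some such metric.
\end{thm}

\begin{proof}
Cut off $a$ at a large scale $r_0$, so that $a=0$ for $\rho\le r_0$ and $|a'|\le C/\rho$ with $C$ independent of $r_0$. Let $\mu$ be smooth, nondecreasing and zero near $0$, with $2\mu<\rho^{n-2}$ for $\rho>0$ and $\mu=m-nmC/\rho$ for $\rho\ge r_0$. With $Z=0$, \eqref{eq-R} reads
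$$
\rho^{n-1}WR_g=2\bar n\left(\mu'+\frac{n\mu}\rho\,a'\cdot\theta\right)\ge0 .
$$
In the coordinates $x$ the metric is $\delta+\frac q{1-q}\,\theta\otimes\theta$. This differs by $O_\infty(r^{1-n})$ from the Schwarzschild metric in area coordinates.

Let $\Phi_0$ be a radial diffeomorphism of $\R^n$ equal to $(1+\frac m2r^{2-n})^{2/(n-2)}x$ near infinity. Then $\Phi=P\circ\Phi_0\circ P^{-1}$ permutes the spheres $S_\rho(a(\rho))$, and $\Phi-\Phi_0=O_\infty(r^{2-n})$. So $\Phi^*g$ has the required properties.

Given a compact connected set, choose for each $j$ a finite $\frac1j$-dense chain in it with steps shorter than $\frac1j$, starting where the previous chain ends. Let $a$ run through these segments, each in unit time in $\log\rho$, using one fixed smooth step function. Then $a=O_\infty(1)$, and its set of limit points is the given set.
\end{proof}

\end{document}
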